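\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Fractional multiplicative processes for every Hurst exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cascade of independent random signs produces a process resembling fractional Brownian motion when its exponent $H$ exceeds $1/2$, and diverges otherwise. We determine which stationary, scale invariant, complex cascades escape this transition. For $H\in(0,1/2]$, the associated martingale is bounded in $L^2$ if and only if the weights, or their conjugates, extend holomorphically to the upper half-plane. Weights of constant modulus must then be multiples of inner functions. Blaschke products with Poisson zeros give, for every $H\in(0,1)$, a non-Gaussian self-similar process with stationary increments which has the covariance, the pointwise H\"older exponents and the graph dimension of fractional Brownian motion. For Poisson products of other unimodular pulses and $H\le1/2$, the normalized martingale converges in law to Brownian motion. Finally, the construction is universal. Every integrable $H$-self-similar process with stationary increments that satisfies a logarithmic moment condition, fractional Brownian motion included, is the limit of a canonical cascade of Blaschke products, whose zeros have hyperbolic density $(1-H)/2\pi$.
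\end{abstract}

\maketitle

\section{Introduction and results}

Cascades of positive random weights were designed to model turbulent dissipation, and their limits are singular measures \cite{M,KP}. To obtain oscillating signals, Barral and Mandelbrot \cite{BM} placed independent weights $\pm2^{-H}$ on the binary tree. Their aim was a multiplicative counterpart of fractional Brownian motion (fBm). For $H\in(1/2,1)$ they obtained a monofractal limit whose graph has dimension $2-H$. The construction has two limitations. Its increments are not stationary, and it diverges for $H\le 1/2$, a range which contains Kolmogorov's exponent $1/3$.

Later work removes one limitation or the other. Stationary complex cascades are treated in \cite{BJM1}, but for weights of constant modulus the convergence criterion is again $H>1/2$. Imaginary Gaussian chaos stops at the same threshold \cite{LRV,JSW,Lac}. The conservative cascades of \cite{BJM2} reach exponents below $1/2$, but their conservation law refers to a fixed grid. We show that the two limitations can be removed together, that there is only one way to do it, and that the resulting products also represent general self-similar processes.

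\smallskip

We use the continuous form of cascades familiar from \cite{BM0,BaMu,ARV}. A \emph{stationary cascade} is a family $W=(W_{\eps,L})_{0<\eps\le L}$ of measurable complex processes on $\R$, not identically $1$, with the following properties.
\begin{itemize}
\item[(C1)] $W_{\eps,L}(t)=W_{\eps,l}(t)W_{l,L}(t)$ almost surely for $\eps\le l\le L$. The processes attached to non-overlapping intervals of scales are independent.
\item[(C2)] For $c>0$ and $s\in\R$, $W_{c\eps,cL}(s+c\,\cdot)$ has the law of $W_{\eps,L}$.
\item[(C3)] $W_{\eps,L}(t)$ has expectation $1$ and moments of all orders.
\end{itemize}
For $p\ge1$, the norm $\|W_{\eps,L}(t)\|_p$ is a multiplicative function of $L/\eps$ bounded below by $1$. We can therefore define
$$
\|W_{\eps,L}(t)\|_p=(L/\eps)^{1-H_p},\qquad H=H_2,\qquad a=1-H>0 .
$$
The cascade is \emph{fractional} if $|W_{\eps,L}(t)|=(L/\eps)^{a}$ almost surely, in which case $H_p=H$ for all $p$. By Lemma~\ref{gen}, there is a measure $\rho$ of mass $2a$ on $\R$ such that
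\begin{equation}\label{cov}
\E\big(W_{\eps,L}(t)\overline{W_{\eps,L}(0)}\big)=\exp\int_\eps^Lk(t/y)\frac{dy}{y},\qquad k(t)=\int e^{i\omega t}\rho(d\omega).
\end{equation}
Our last standing assumption says that the weights of scale $y$ have frequencies mostly of order $1/y$.
\begin{itemize}
\item[(C4)] $\int(|\omega|^\delta+|\omega|^{-\delta})\rho(d\omega)<\infty$ for some $\delta\in(0,1]$.
\end{itemize}
The object of study is the martingale of continuous functions
$$
B_n(t)=\int_0^tW_{2^{-n},1}(s)\,ds .
$$

The main examples are \emph{Poisson cascades}. Let $\HH$ be the upper half-plane, whose points we write $z=x+iy$ or $\zeta=\xi+i\eta$. Let $Z$ be a Poisson process on $\HH$ with intensity $\Lambda=\lambda\,\eta^{-2}d\xi\,d\eta$, and put $\widetilde Z=Z-\Lambda$. For bounded $\psi$ with $\psi-1\in L^2(\Lambda)$, let $\mathcal E(\psi)$ be the $L^2$ limit of $e^{-\int_K(\psi-1)d\Lambda}\prod_{\zeta\in Z\cap K}\psi(\zeta)$ as the compact set $K$ increases to $\HH$. It has expectation $1$, and
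\begin{equation}\label{wick}
\begin{aligned}
\E\big(\mathcal E(\psi_1)\overline{\mathcal E(\psi_2)}\big)&=\exp\langle\psi_1-1,\psi_2-1\rangle_{L^2(\Lambda)},\\
\E|\mathcal E(\psi)|^p&=\exp\int\big(|\psi|^p-1-p\Re(\psi-1)\big)d\Lambda .
\end{aligned}
\end{equation}
A \emph{pulse} is a bounded function $w$ on $\R$ such that $v=w-1\in L^2$. Put $w_\zeta(t)=w((t-\xi)/\eta)$. The Poisson cascade with pulse $w$ is $W_{\eps,L}(t)=\mathcal E(\psi)$, where $\psi(\zeta)=w_\zeta(t)$ if $\eps<\eta\le L$ and $\psi(\zeta)=1$ otherwise. With $\widehat v(\omega)=\int e^{-i\omega t}v(t)dt$, we have
$$
\rho(d\omega)=\frac{\lambda}{2\pi}|\widehat v(\omega)|^2d\omega,\qquad 2a=\lambda\|v\|_2^2 .
$$
This cascade is fractional when $|w|=1$. The pulse equal to $-1$ on $[0,1]$ and to $1$ elsewhere gives a stationary version of the model of \cite{BM}.

\medskip
\noindent{\it The transition at $H=1/2$ and its exception.}
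\smallskip

Call $W$ \emph{holomorphic} if each function $W_{\eps,L}(t)/(t+i)$ belongs almost surely to the Hardy space $\mathcal H^2$ of $\HH$. For a fractional cascade this means that $(\eps/L)^aW_{\eps,L}$ is \emph{inner}, that is, bounded and holomorphic on $\HH$ with boundary values of modulus $1$. Our reference for these notions is \cite{Gar}.

\begin{theorem}\label{th1}
Let $W$ be a stationary cascade. The martingale $(B_n(1))_{n\ge1}$ is bounded in $L^2$ if and only if one of the following holds:
\begin{enumerate}
\item $H>1/2$;
\item $0<H\le1/2$, and $W$ or $\overline W$ is holomorphic.
\end{enumerate}
In the first case $(B_n)_{n\ge1}$ converges in $\mathcal C([0,1])$, almost surely and in $L^2$.
\end{theorem}

We shall see that $W$ is holomorphic exactly when $\rho$ is carried by the positive half-line. Hence real weights never fall in the second case. The mechanism is that frequencies add when weights are multiplied. If both signs are present, large frequencies can cancel and feed the low ones. If only one sign is present, they cannot.

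\medskip
\noindent{\it The holomorphic case.}

\begin{theorem}\label{th2}
Let $W$ be a holomorphic stationary cascade such that $pH_p>1$ for some $p>1$. Then $(B_n)_{n\ge1}$ converges in $\mathcal C([0,1])$, almost surely and in $L^p$. The limit $B$ is $\alpha$-H\"older for all $\alpha<H_p-1/p$. For every $q\ge1$ with $H_q>0$,
$$
\E|B(t)-B(s)|^q\asymp|t-s|^{qH_q}\qquad(|t-s|\to0).
$$
In particular, a holomorphic fractional cascade converges for every $H\in(0,1)$.
\end{theorem}

Here and below, $\asymp$ means that the ratio stays between two positive constants.

\begin{remark}
The criterion of \cite{BJM1} requires $p\le2$. On a grid, conservative weights remove this restriction \cite{BJM2}, and holomorphic weights are their stationary substitute. The closest precedent is holomorphic multiplicative chaos \cite{SW,NPS}, the exponential of a Gaussian holomorphic field, which exists as a distribution for every value of its parameter. Its weights have lognormal modulus.

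For a non-Gaussian example, take $w(z)=(1-1/z)^{i\kappa}$ with $\kappa>0$. Its modulus on $\R$ is $\beta=e^{-\pi\kappa}$ on $(0,1)$ and $1$ elsewhere, and \eqref{wick} gives $pH_p=p+\lambda(1-\beta^p+p\log\beta)$. Choose $\lambda=2$ and $\beta^3=2/3$, and multiply by an independent holomorphic fractional cascade to adjust the linear term. The result is a convergent cascade with the She--L\'ev\^eque velocity exponents $p/9+2(1-(2/3)^{p/3})$ of \cite{SL}.
\end{remark}

The simplest inner pulse is $w(t)=(t-i)/(t+i)$. In this case $w_\zeta$ is the Blaschke factor
$$
b_\zeta(z)=\frac{z-\zeta}{z-\overline\zeta},
$$
$\rho$ has density $4ae^{-2\omega}$ on $(0,\infty)$, and $H=1-2\pi\lambda$. For any configuration $Z$ of points of $\HH$, let $\Theta_\eps$ be the Blaschke product whose zeros are the points of $Z$ of height $\eta>\eps$, normalized by $\Theta_\eps(i)>0$. For the Poisson process it converges, by \eqref{mean} below. To obtain exact self-similarity we include the large scales and an independent variable $U$, uniform on the unit circle:
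$$
F_n(t)=\int_0^tQ_n(s)\,ds,\qquad Q_n=U\,\Theta_1\,W_{2^{-n},1}.
$$
As in \cite{BM}, this is a martingale whose derivative has constant modulus $2^{n(1-H)}$.

A process $X$ on $\R$ is \emph{$H$-sssi} (self-similar with stationary increments) if $X(s+c\,\cdot)-X(s)$ has the law of $c^HX$ for all $c>0$ and $s\in\R$.

\begin{theorem}\label{th3}
Let $H\in(0,1)$ and $\lambda=(1-H)/2\pi$. Then $(F_n)_{n\ge1}$ converges uniformly on compact sets, almost surely and in every $L^p$. Let $X$ be the real part of the limit.
\begin{enumerate}
\item $X$ is $H$-sssi and has moments of all orders, so it has the covariance of a fBm of exponent $H$. It is not Gaussian.
\item Almost surely, $X$ is locally $\alpha$-H\"older for all $\alpha<H$, and for every $t$
$$
\liminf_{s\to t}\frac{\log|X(s)-X(t)|}{\log|s-t|}=H .
$$
\item Almost surely, the graph of $X$ over $[0,1]$ has Hausdorff and box dimension $2-H$.
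\end{enumerate}
\end{theorem}

\medskip
\noindent{\it The non-holomorphic case.}
\smallskip

For a general cascade, the negative half of Theorem~\ref{th1} concerns second moments only. For fractional Poisson cascades we recover the whole picture found on the tree in \cite{BM}.

\begin{theorem}\label{th4}
Let $W$ be a Poisson cascade satisfying {\rm(C4)}, with $|w|=1$, $\widehat v$ bounded and $H\le1/2$. Suppose that neither $w$ nor $\overline w$ is inner. Then $B_n/\|B_n(1)\|_2$ converges in law in $\mathcal C([0,1])$. The limit is standard Brownian motion if $w$ is real, and otherwise it is isotropic planar Brownian motion with total variance $1$ at time $1$. In particular, $(B_n(1))_{n\ge1}$ is almost surely unbounded.
\end{theorem}

For this class, Theorems~\ref{th2} and~\ref{th4} answer, for $H\in(0,1)$, the questions on convergence and normalization raised in \cite[Questions 1 and 2]{BJM1}; the remaining case $H>1/2$ is part of Theorem~\ref{th1}. Like Lacoin's proof for Gaussian chaos \cite{Lac}, our proof of Theorem~\ref{th4} goes through the brackets of the martingale.

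\subsection*{A link with general self-similar processes}

Let $X$ be any real measurable $H$-sssi process with $0<H<1$ and $\E|X(1)|<\infty$. Its analytic wavelet transform
\begin{equation}\label{fX}
f_X(z)=\frac1{\pi i}\int_\R\frac{X(t)}{(t-z)^2}\,dt\qquad(z\in\HH)
\end{equation}
is almost surely well defined and holomorphic. For the process of Theorem~\ref{th3}, the zeros of $f_X$ are the Poisson points. The next result shows that a general $X$ is built from its zeros in the same way. A point process on $\HH$ is \emph{affine invariant} if its law is preserved by the maps $z\mapsto s+cz$, with $s\in\R$ and $c>0$.

\begin{theorem}\label{th5}
Let $X$ be as above, and suppose that $\E\log|f_X(i)|>-\infty$. Let $Z$ be the zeros of $f_X$, counted with multiplicity.
\begin{enumerate}
\item $Z$ is affine invariant, with intensity $\dfrac{1-H}{2\pi}\,\dfrac{dx\,dy}{y^2}$.
\item There are random constants $A_\eps$, the law of $|A_\eps|$ being independent of $\eps$, such that for every $t$
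\begin{equation}\label{rep}
X(t)=\lim_{\eps\to0}\ \Re\Big(A_\eps\,\eps^{H-1}\int_0^t\Theta_\eps(s)\,ds\Big)\quad\text{in probability.}
\end{equation}
If the increments of $X$ are ergodic, then $A_\eps$ does not depend on $\eps$ and has modulus $\exp(1-H+\E\log|f_X(i)|)$.
\item The variables $\log(\eps^{H-1}\Theta_\eps(i))$, $0<\eps\le1$, are uniformly integrable.
\end{enumerate}
Conversely, let $Z$ be an affine invariant point process satisfying {\rm(3)} for some $H\in(0,1)$. Then, for suitable $A_\eps$ with the law of $|A_\eps|$ independent of $\eps$, the limit \eqref{rep} exists and is a non-zero $H$-sssi process.
\end{theorem}

Thus $X$ is determined by $Z$ and one complex constant, and $H$ is read from the density of $Z$. The weights $2^{1-H}\Theta_{\eps/2}/\Theta_\eps$ have constant modulus on $\R$. They need not be independent.

\begin{remark}
The logarithmic condition holds as soon as the real or the imaginary part of $f_X(i)$ has a bounded density. This covers fBm, all non-zero symmetric stable $H$-sssi processes of index greater than $1$, and the sum of one of these with any independent integrable $H$-sssi process.

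For fBm, $f_X$ is the hyperbolic Gaussian analytic function of parameter $2-2H$ (see \cite{Unt}, and \cite{AHKR,BH} for white noise). In particular, Brownian motion is a cascade of Blaschke products over the determinantal process of Peres and Vir\'ag \cite{PV}.
\end{remark}

\begin{remark}
Peres and Vir\'ag \cite[Theorem 6]{PV} showed that hyperbolic Gaussian analytic functions are determined by their zeros up to a phase. Fang, Guo, Hou and Zhou \cite{FGHZ} recently built covariant analytic functions over the hyperbolic determinantal processes, as limits of normalized Blaschke products; see also \cite{BQ}. Renormalized Blaschke products with independent zeros appear earlier in the study of Bergman spaces \cite{Bom}. These works concern particular point processes and functions inside the domain. Theorem~\ref{th5} assumes no Gaussian, determinantal or mixing structure, and it recovers the process on the boundary.
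\end{remark}

Sections~\ref{s2} to~\ref{s6} contain the proofs of Theorems~\ref{th1} to~\ref{th5}, in this order. Throughout, $c$ and $C$ are positive constants which may change from line to line, and $P_y(t)=y/(\pi(t^2+y^2))$.

\section{Proof of Theorem~\ref{th1}}\label{s2}

A measurable, stationary, square integrable process is continuous in $L^2$. So the left side $K_{\eps,L}(t)$ of \eqref{cov} equals $\int e^{i\omega t}\mu_{\eps,L}(d\omega)$ for a measure $\mu_{\eps,L}$ of mass $(L/\eps)^{2a}$. Since $\E W_{\eps,L}=1$, we have $\mu_{\eps,L}\ge\delta_0$.

\begin{lemma}\label{gen}
Under {\rm(C1)--(C3)}, there is a unique measure $\rho$ of mass $2a$ satisfying \eqref{cov}.
\end{lemma}

\begin{proof}
The positive measures $\rho_n=n(\mu_{e^{-1/n},1}-\delta_0)$ have masses tending to $2a$. By (C1) and (C2), $\mu_{1/e,1}$ is the convolution of the dilates of $\delta_0+\rho_n/n$ by the factors $e^{j/n}$, $0\le j<n$. Hence $\rho_n(|\omega|>R)\le\mu_{1/e,1}(|\omega|>R)$, and $(\rho_n)$ is tight. Let $\rho$ be a weak limit along a sequence of powers of $2$. Along this sequence, $k_n(t)=\int e^{i\omega t}\rho_n(d\omega)$ tends to $k(t)$ locally uniformly. If $\log(L/\eps)$ is a dyadic rational, we get
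$$
K_{\eps,L}(t)=\prod_{0\le j<n\log(L/\eps)}\Big(1+\frac1nk_n(e^{j/n}t/L)\Big)\longrightarrow\exp\int_\eps^Lk(t/y)\frac{dy}y .
$$
The general case follows from $|K_{\eps,l}-1|\le(l/\eps)^{2a}-1$. Differentiating in $\eps$ gives uniqueness.
\end{proof}

Write $\exp^*\nu=\sum_{j\ge0}\nu^{*j}/j!$. Then \eqref{cov} reads
\begin{equation}\label{spec}
\mu_{\eps,L}=\exp^*\nu_{\eps,L},\qquad\nu_{\eps,L}(A)=\int_\eps^L\rho(yA)\frac{dy}y .
\end{equation}

\begin{lemma}\label{hol}
$W$ is holomorphic if and only if $\rho((-\infty,0))=0$. In that case the Poisson integrals $W_{\eps,L}(z)=P_y*W_{\eps,L}(x)$ are holomorphic, and {\rm(C1)} holds on $\HH$.
\end{lemma}

\begin{proof}
The function $W_{\eps,L}(t)/(t+i)$ is almost surely in $L^2$. It is in $\mathcal H^2$ if and only if $\int W_{\eps,L}\,\varphi_z=0$ for all $z$ in a countable dense subset of $\HH$, where $\varphi_z(t)=(t+i)^{-1}(t-\overline z)^{-1}$. Now
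$$
\E\Big|\int W_{\eps,L}\,\varphi_z\Big|^2=\int|\widehat{\varphi_z}(-\omega)|^2\mu_{\eps,L}(d\omega).
$$
The integrand vanishes for $\omega\ge0$, and when $z=i$ it is positive for all $\omega<0$. With \eqref{spec}, this proves the equivalence. In the holomorphic case, Cauchy's formula shows that the Poisson integral is $(z+i)$ times the $\mathcal H^2$ extension. After division by $(z+i)^2$, both sides of (C1) belong to $\mathcal H^1$ and have the same boundary values, so they are equal.
\end{proof}

\begin{lemma}\label{kol}
Let $(Y_n)$ be a $\mathcal C([0,1])$-valued martingale with $Y_n(0)=0$. Suppose that $\|Y_n(t)-Y_n(s)\|_p\le C|t-s|^\beta$, where $p>1$ and $p\beta>1$. Then $Y_n$ converges uniformly, almost surely and in $L^p$, and its limit is $\alpha$-H\"older for all $\alpha<\beta-1/p$.
\end{lemma}

\begin{proof}
By Kolmogorov's criterion the $\alpha$-H\"older norms of the $Y_n$ are bounded in $L^p$. They form a submartingale, so their supremum is in $L^p$ by Doob's inequality. Since $Y_n$ converges almost surely at rational points, the claim follows by equicontinuity and dominated convergence.
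\end{proof}

\noindent{\it Proof of Theorem~\ref{th1}.}
For $0<|t|\le1$, (C4) gives
$$
\log|K_{\eps,1}(t)|=\int\rho(d\omega)\int_{|\omega t|}^{|\omega t|/\eps}\frac{\cos r}r\,dr\le C+2a\log\frac1{|t|}.
$$
If $H>1/2$, then $2a<1$, and integration yields $\|B_n(t)-B_n(s)\|_2\le C|t-s|^H$. Lemma~\ref{kol} applies.

Suppose now that $H\le1/2$. By \eqref{spec} and monotone convergence,
\begin{equation}\label{sup}
\sup_n\E|B_n(1)|^2=\int\frac{4\sin^2(\omega/2)}{\omega^2}\,(\mu_+*\mu_-)(d\omega).
\end{equation}
Here $\mu_\pm=\exp^*\nu_\pm$, and $\nu_\pm$ are the restrictions of $\nu_{0,1}$ to the two open half-lines. Let $c_\pm$ be the masses that $\rho$ gives to these half-lines, so that $c_++c_-=2a$.

Assume $c_+>0$. As $s\to0$, (C4) gives
$$
\int e^{-s\omega}\mu_+(d\omega)=\exp\int_0^\infty\rho(d\omega)\int_{s\omega}^\infty e^{-r}\frac{dr}r\sim Cs^{-c_+}.
$$
By Karamata's Tauberian theorem, $\mu_+([0,R])\sim CR^{c_+}$ as $R\to\infty$. Moreover $\omega\,\nu_+(d\omega)=\rho((0,\omega))\,d\omega$, and $\omega\mu_+=(\omega\nu_+)*\mu_+$. So on $(0,\infty)$ the measure $\mu_+$ has the density
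$$
\frac1\omega\int_{[0,\omega)}\rho((0,\omega-\omega'))\,\mu_+(d\omega').
$$
This lies between $\omega^{-1}\rho((0,\omega/2))\mu_+([0,\omega/2])$ and $\omega^{-1}c_+\mu_+([0,\omega])$. It is therefore $\asymp\omega^{c_+-1}$ for large $\omega$. The same holds for $\mu_-$ if $c_->0$.

If $c_+$ and $c_-$ are both positive, then $(\mu_+*\mu_-)([-1,1])\ge c\int_C^\infty\omega^{2a-2}d\omega=\infty$, so \eqref{sup} is infinite. If one of them vanishes, \eqref{sup} is finite exactly when $\int_1^\infty\sin^2(\omega/2)\,\omega^{2a-3}d\omega<\infty$, that is, when $H>0$. Lemma~\ref{hol}, applied to $W$ and $\overline W$, completes the proof. \qed

\section{Proof of Theorem~\ref{th2}}\label{s3}

\begin{lemma}\label{inside}
Let $W$ be holomorphic and $q\ge1$. Uniformly in $n\ge1$, $x\in\R$ and $y\in(0,1]$,
$$
\|W_{2^{-n},1}(x+iy)\|_q\asymp\max(y,2^{-n})^{H_q-1}.
$$
\end{lemma}

\begin{proof}
Let $V=W_{1/2,1}$. By Lemma~\ref{hol} and (C2), the norm in question is $\prod_{j=0}^{n-1}\|V(i2^jy)\|_q$. By Jensen's inequality each factor lies in $[1,2^{1-H_q}]$. For $r>0$, \eqref{spec} and (C4) give
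\begin{align*}
\E|V(ir)-1|^2&=\exp\Big(\int e^{-2r\omega}\nu_{1/2,1}(d\omega)\Big)-1\le Cr^{-\delta},\\
\E|V(ir)-V(0)|^2&=\int(1-e^{-r\omega})^2\mu_{1/2,1}(d\omega)\le Cr^\delta .
\end{align*}
All moments of $V(ir)$ are bounded uniformly in $r$. By H\"older's inequality there is thus $\delta'>0$ such that $\|V(ir)\|_q=1+O(r^{-\delta'})$ for $r\ge1$, and $\|V(ir)\|_q=2^{1-H_q}+O(r^{\delta'})$ for $r\le1$. These errors have a bounded sum along $r=2^jy$, which proves the lemma.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th2}.}
Let $H_q>0$ and $0<h\le1$. By Cauchy's theorem, $B_n(t+h)-B_n(t)$ is the integral of $W_{2^{-n},1}$ along the other three sides of the square in $\overline\HH$ with base $[t,t+h]$. Lemma~\ref{inside} and Minkowski's inequality give
\begin{equation}\label{upper}
\|B_n(t+h)-B_n(t)\|_q\le Ch^{H_q}.
\end{equation}
With $q=p$, Lemma~\ref{kol} yields the convergence and the H\"older regularity. For each $q$ as above, $B_n(t)$ converges in $L^q$, so \eqref{upper} passes to the limit.

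For the lower bound, stationarity and \eqref{upper} give $\|B_n(t)\|_q\le\frac{|t|}h\|B_n(h)\|_q+Ch^{H_q}$ for all $t\in\R$. Insert this in $W_{2^{-n},1}(iy)=-\int B_n(t)P_y'(t)\,dt$ and let $n\to\infty$. By Lemma~\ref{inside},
$$
c\,y^{H_q-1}\le h^{-1}\|B(h)\|_q+Cy^{-1}h^{H_q}\qquad(0<y\le1).
$$
Taking $y=Kh$ with $K$ a large constant gives $\|B(h)\|_q\ge ch^{H_q}$ for $h\le1/K$. \qed

\section{Proof of Theorem~\ref{th3}}\label{s4}

The first two lemmas will also be used in Section~\ref{s6}.

\begin{lemma}\label{harm}
Let $h$ be a random function, harmonic on $\HH$ and continuous on $\overline\HH$. Suppose that $\E|h(z)|\le C(1+|z|)^\beta$ with $\beta\in(0,1)$. Then $h$ is almost surely the Poisson integral of its boundary values.
\end{lemma}

\begin{proof}
The Poisson integral converges and satisfies the same bound. The difference $d$ of the two functions vanishes on $\R$, so it extends by reflection to a harmonic function on $\mathbb C$. The gradient estimate on a disc of radius $R$ around $z$ gives $\E|\nabla d(z)|=O(R^{\beta-1})$. Hence $d$ is constant, and so $d=0$.
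\end{proof}

A random holomorphic function $f$ on $\HH$ is \emph{$H$-invariant} if $c^af(s+c\,\cdot)$ has the law of $f$ for all $c>0$ and $s\in\R$.

\begin{lemma}\label{prim}
Let $f$ be $H$-invariant, with $0<H<1$ and $\E\log^+|f(i)|<\infty$. For each $t\in\R$, the primitives of $f$ almost surely have a non-tangential limit at $t$. The difference $F(t)$ of the limits at $t$ and at $0$ is a complex $H$-sssi process. It equals the absolutely convergent integral of $f$ along the polygonal path through $0$, $i$, $t+i$, $t$.
\end{lemma}

\begin{proof}
Since $\log^+|f|$ is subharmonic, its supremum over a compact set is integrable. By invariance and the Borel--Cantelli lemma, almost surely $|f(z)|=O(y^{-a-\theta})$ for every $\theta>0$, as $z\to t$ in any cone. Since $a<1$, the limits exist and the integral converges. The $H$-sssi property is a change of variables.
\end{proof}

Let $G(z,\zeta)=-\log|b_\zeta(z)|$ be the Green function of $\HH$. We have $\int_\R G(z,\xi+i\eta)\,d\xi=2\pi\min(y,\eta)$. So for any point process $Z$ of intensity $(a/2\pi)\eta^{-2}d\xi\,d\eta$,
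\begin{equation}\label{mean}
\E\sum_{\zeta\in Z,\ \eta>\eps}G(z,\zeta)=a\big(1+\log(y/\eps)\big)\qquad(y\ge\eps).
\end{equation}
In particular the products $\Theta_\eps$ converge. For the rest of this section $Z$ is Poisson with this intensity $\Lambda$. Passing to the disc model shows that the image of $\Lambda$ under $\zeta\mapsto|b_\zeta(z)|^2$ is $2a(1-s)^{-2}ds$ on $(0,1)$. Hence $G(z,\cdot)\in L^2(\Lambda)$.

\begin{lemma}\label{limit}
Almost surely, $Q_n$ converges locally uniformly on $\HH$ to an $H$-invariant function $f$. For each $z$,
\begin{equation}\label{u}
u(z):=\log\big(y^a|f(z)|\big)=-a-\int G(z,\zeta)\,\widetilde Z(d\zeta).
\end{equation}
The average of $u$ over any closed disc in $\HH$ has exponential moments of all real orders. For integers $p\ge1$,
\begin{equation}\label{moments}
\E|f(i)|^{2p}=\exp\Big(2ap\sum_{j=2}^p\frac1j\Big).
\end{equation}
\end{lemma}

\begin{proof}
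By Lemma~\ref{inside}, $W_{\eps,1}(z)$ is a martingale as $\eps$ decreases, bounded in $L^2$ locally uniformly in $z$. Doob's inequality and Vitali's theorem give the convergence.

As $R\to\infty$, $\int_{-R}^R(b_\zeta(z)-1)\,d\xi$ tends to $-2\pi\eta$. Therefore $W_{\eps,1}(z)$ is the $L^2$ limit of $\eps^{-a}\prod b_\zeta(z)$, the product being over the points of $Z$ with $|\xi|\le R$ and $\eps<\eta\le1$. Thus $|\Theta_1W_{\eps,1}|=\eps^{-a}|\Theta_\eps|$, and \eqref{u} follows from \eqref{mean}.

By \eqref{u}, the law of $u$ is affine invariant. The function $f$ is determined by $|f|$ up to a constant phase, and because of $U$ this phase is uniform given $|f|$. So $f$ is $H$-invariant.

The average of $G(\cdot,\zeta)$ over a disc is a bounded function of $\zeta$ which belongs to $L^2(\Lambda)$. This gives the exponential moments. Finally,
$$
\log\E|f(i)|^{2p}=-2ap+2a\int_0^1\frac{s^p-1-p\log s}{(1-s)^2}\,ds=-2ap+2ap\int_0^1\frac{1-s^p}{1-s}\,ds,
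$$
which is \eqref{moments}.
\end{proof}

Since $|U\Theta_1|\le1$, the proof of \eqref{upper} applies to $F_n$, for every $q$. Lemma~\ref{kol} then gives the convergence and the H\"older continuity stated in Theorem~\ref{th3}. By dominated convergence along the path of Lemma~\ref{prim}, the limit is the process $F$ attached to $f$.

The dimension of the graph rests on the following estimate. We isolate a small independent piece of the noise, in the spirit of \cite{FP}, and iterate the resulting inequality.

\begin{lemma}\label{small}
For every $\gamma<1$, $\phi(r):=\PP(|F(1)|\le r)=O(r^\gamma)$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $\eps\le1/8$ and $S=\{\zeta:3\le\xi\le4,\ 0<\eta\le\eps\}$. Constants below do not depend on $\eps$. For $z\in\HH$ with $|z|\le2$, put
$$
L(z)=\int_S(b_\zeta(z)-1)\,\widetilde Z(d\zeta),\qquad N(z)=\sum_{\zeta\in Z\cap S}\big(\log b_\zeta(z)-b_\zeta(z)+1\big),
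$$
and $g=fe^{-L-N}$. The function $g$ is obtained by deleting from the product the factors with $\zeta\in S$, together with their compensator. So it is holomorphic and independent of $Z\cap S$.

On $S$ we have $|b_\zeta(z)-1|\le2\eta$. Hence the cumulants of order $j\ge2$ of $L(z)$ are $O(\eps^{j-1})$. Also $|N(z)|\le C\sum_{Z\cap S}\eta^2$, and the cumulants of order $j\ge1$ of this sum are $O(\eps^{2j-1})$. Both variables have bounded exponential moments. Thus, for every $p$,
$$
\|L(z)\|_p\le C\eps^{1/2},\qquad\|e^{L(z)+N(z)}-1-L(z)\|_p\le C\eps,\qquad\|g(z)\|_p\le Cy^{-a}.
$$

For $j=1,2$, let $\Gamma_j$ be the polygonal path through $0$, $(1+ij)/2$, $1$. Set $\Phi_j(z')=\int_{\Gamma_j}g(z)(z-z')^{-1}dz$. Since $F(1)=\int_{\Gamma_1}f$ and $b_\zeta(z)-1=-2i\eta/(z-\overline\zeta)$, we get
\begin{equation}\label{dec}
F(1)=A+T+R,\qquad A=\int_{\Gamma_1}g,\qquad T=\int_S-2i\eta\,\Phi_1(\overline\zeta)\,\widetilde Z(d\zeta),
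\end{equation}
where $\|T\|_p\le C\eps^{1/2}$ and $\|R\|_p\le C\eps$.

\smallskip
\emph{The function $\Phi_1$ is not too small.} Let $M=\int_{\Gamma_1\cup\Gamma_2}|g||dz|$, whose moments are bounded, and let $m=\max_{[3,4]}|\Phi_1|$. Fix a closed disc $D$ lying strictly between the two paths. By Cauchy's formula, $\Phi_1=\Phi_2$ on $[3,4]$, and $\Phi_1-\Phi_2=2\pi ig$ on $D$. Each $\Phi_j$ is holomorphic and bounded by $CM$ on a fixed connected neighborhood of $D\cup[3,4]$ which stays away from $\Gamma_j$. The two-constants theorem, applied in this neighborhood slit along $[3,4]$, gives a constant $\kappa\in(0,1)$ such that
$$
\max_D|g|\le CM^{1-\kappa}m^\kappa .
$$
Now $\log\max_D|g|$ is at least the average of $\log|f|-\Re(L+N)$ over $D$. By Lemma~\ref{limit}, all moments of $1/m$ are therefore bounded.

\smallskip
\emph{Conditional smoothing.} Fix $\theta\in(0,1/6)$. The event $\mathcal G=\{M\le\eps^{-\theta},\ m\ge\eps^\theta\}$ depends only on $g$, and its complement has probability $O(\eps^K)$ for every $K$. We have $|\Phi_1'(\overline\zeta)|\le M$ for $\zeta\in\overline S$. So, on $\mathcal G$ and for small $\eps$, there are an interval $J\subset[3,4]$ of length $\eps^{2\theta}/4$ and a unimodular constant $\alpha$, both determined by $g$, such that
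$$
m\eta\le\Re\big(-2i\alpha\eta\,\Phi_1(\overline\zeta)\big)\le3m\eta\qquad(\xi\in J,\ \eta\le\eps).
$$
Use the points of this rectangle with $\eta\le1/(m|\tau|)$. They show that, given $g$, the characteristic function of $\Re(\alpha T)$ at $\tau$ has modulus at most
$$
\exp\big(-c|J|\min(\eps m^2\tau^2,m|\tau|)\big).
$$
Integrating in $\tau$, we see that on $\mathcal G$ the conditional law of $\Re(\alpha T)$ has a density bounded by $C\eps^{-1/2-2\theta}$.

\smallskip
\emph{Iteration.} Put $r=\eps^{1-\theta}$. Outside an event of probability $O(r^K)$ for every $K$, the event $\mathcal G$ holds, $|R|\le r$ and $|T|\le\sqrt r$. In that case \eqref{dec} gives two implications. First, $|F(1)|\le r$ implies $|A|\le3\sqrt r$ and $|A+T|\le2r$. Second, $|A|\le3\sqrt r$ implies $|F(1)|\le5\sqrt r$. Conditioning on $g$, we obtain
$$
\phi(r)\le Cr\eps^{-1/2-2\theta}\,\PP(|A|\le3\sqrt r)+O(r)\le Cr^{1/2-3\theta}\phi(5\sqrt r)+O(r).
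$$
So a bound $\phi(r)=O(r^\gamma)$ with $\gamma<1$ implies the same bound with exponent $\gamma/2+1/2-3\theta$. Starting from $\gamma=0$, we reach every exponent less than $1-6\theta$. Since $\theta$ is arbitrary, the lemma follows.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th3}: properties (1), (2) and (3).}

(1) The process $X=\Re F$ is $H$-sssi by Lemma~\ref{prim}, and we have seen that it has all moments.

Next we check that $f=f_X$. The supremum of $y^a|f|$ over the box $2^{-n}([j,j+1]\times[1,2])$ has a law independent of $(j,n)$. It has all moments, by \eqref{moments} and subharmonicity. By the Borel--Cantelli lemma, $|f(z)|=O(y^{-a-\theta})$ on bounded sets, for every $\theta>0$. So $F(z)=\int_0^zf$ is continuous on $\overline\HH$, and $\E|F(z)|\le C|z|^H$. By Lemma~\ref{harm}, $\Re F$ is the Poisson integral of $X$. Differentiating in $x$ gives $\Re f=\Re f_X$. Both $f(iy)$ and $f_X(iy)$ tend to $0$ in $L^1$ as $y\to\infty$, so $f=f_X$.

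If $X$ were Gaussian, $f(i)$ would be a rotation invariant complex Gaussian variable. Since $\E|f(i)|^2=1$, its absolute moments of orders $4$ and $6$ would be $2$ and $6$. By \eqref{moments} they equal $e^{2a}$ and $e^{5a}$. This is impossible, because $2^{5/2}\ne6$.

\smallskip
(2) It remains to exclude exponents larger than $H$. Let $D_{n,j}$ be the disc of center $(j+i)2^{-n}$ and radius $2^{-n-1}$. By Lemma~\ref{limit} and the Borel--Cantelli lemma, almost surely the averages of $u$ over the discs $D_{n,j}$, $|j|\le n2^n$, are uniformly $o(n)$. Hence, for every $t$, there are points $z_n$ with $|z_n-t|\le3\cdot2^{-n}$, $\Im z_n\asymp2^{-n}$ and $|f(z_n)|\ge2^{n(1-H)-o(n)}$.

Suppose that $|X(s)-X(t)|\le|s-t|^h$ near $t$, for some $h\in(H,1)$. Then
$$
f(z_n)=\frac1{\pi i}\int\frac{X(s)-X(t)}{(s-z_n)^2}\,ds=O(2^{n(1-h)}),
$$
a contradiction.

\smallskip
(3) The H\"older continuity bounds the upper box dimension by $2-H$ \cite[Ch.~11]{Fal}. The law of $F(1)$ is rotation invariant, so Lemma~\ref{small} gives $\E|X(1)|^{-\gamma}<\infty$ for $0<\gamma<1$. For $\beta\ge1$,
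$$
\E\big(|t-s|^2+|X(t)-X(s)|^2\big)^{-\beta/2}\le|t-s|^{\gamma-\beta}\,\E|X(t)-X(s)|^{-\gamma}=C|t-s|^{\gamma(1-H)-\beta}.
$$
This is integrable over $[0,1]^2$ if $\beta<1+\gamma(1-H)$. Letting $\gamma\to1$, the energy criterion \cite[Ch.~4]{Fal} shows that the Hausdorff dimension is at least $2-H$. \qed

\section{Proof of Theorem~\ref{th4}}\label{s5}

Let $q_\eta=\eta^aW_{\eta,1}$, a process of modulus $1$. Fix a complex step function $\varphi$ supported in $[0,1]$. For $r\in L^2(\R)$ with bounded Fourier transform, put
$$
T_\eta^r(\xi)=\int(\varphi q_\eta)(\xi+\eta s)\,r(s)\,ds,\qquad I_\eta^r=\int|T_\eta^r|^2d\xi,\qquad J_\eta^r=\int(T_\eta^r)^2d\xi .
$$
Plancherel's theorem gives the deterministic bound
\begin{equation}\label{det}
|J_\eta^r|\le I_\eta^r\le\|\widehat r\|_\infty^2\|\varphi\|_2^2 .
\end{equation}

\begin{lemma}\label{lln}
There is $c_0>0$, independent of $\varphi$, such that $I_\eta^v\to c_0\|\varphi\|_2^2$ in $L^1$ as $\eta\to0$. If $w$ is not real, then $J_\eta^v\to0$ in $L^1$.
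\end{lemma}

\begin{proof}
The process $q_\eta(\eta\,\cdot)$ has spectral measure $m_\eta=\eta^{2a}\mu_{1,1/\eta}$. By \eqref{spec} and (C4), $m_\eta$ converges weakly to an infinitely divisible law $m_0$ with L\'evy measure $\nu_{1,\infty}$. This L\'evy measure has density $\rho((\omega,\infty))/\omega$ for $\omega>0$, and $\rho((-\infty,\omega))/|\omega|$ for $\omega<0$. Since neither $w$ nor $\overline w$ is inner, $\rho$ charges both half-lines, so the density is bounded below on some interval around $0$. Thus $m_0$ has a compound Poisson convolution factor with uniform jumps on that interval, and it charges every set of positive Lebesgue measure. In particular
$$
c_0:=\int|\widehat v(-\omega)|^2m_0(d\omega)>0 .
$$

For unimodular $\psi$ we have $|\mathcal E(\psi)|=\exp(\|\psi-1\|^2/2)$, the norm being that of $L^2(\Lambda)$. Put $\mathcal P(\psi)=\mathcal E(\psi)/|\mathcal E(\psi)|$. The product $\mathcal P(\psi_1)\mathcal P(\psi_2)$ equals $\mathcal P(\psi_1\psi_2)$ up to a deterministic phase. By \eqref{wick},
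\begin{align}
|\mathrm{Cov}(\mathcal P(\psi_1),\mathcal P(\psi_2))|&\le|e^{\langle\psi_1-1,\psi_2-1\rangle}-1|,\label{p1}\\
\big|\E\big(\mathcal P(\psi_1)\overline{\mathcal P(\psi_2)}\big)\big|&=e^{-\|\psi_1-\psi_2\|^2/2}.\label{p2}
\end{align}
Fix $s,s'\in\R$. By (C4),
\begin{equation}\label{fin}
\int_{\Im\zeta>1}|w_\zeta(s)-w_\zeta(s')|^2\,d\Lambda=2\int_1^\infty\Re\big(2a-k((s-s')/y)\big)\frac{dy}y<\infty .
\end{equation}

Consider $Y_\eta(t)=q_\eta(t+\eta s)\overline{q_\eta(t+\eta s')}$. After a dilation by $1/\eta$, and up to a deterministic phase, it equals $\mathcal P(\psi)$. Here $\psi$ is the translate by $t/\eta$ of $\zeta\mapsto w_\zeta(s)\overline{w_\zeta(s')}$ on the strip $1<\Im\zeta\le1/\eta$, and $\psi=1$ elsewhere. Distant translates of a fixed $L^2$ function are almost orthogonal, even in absolute value. So \eqref{p1} and \eqref{fin} show that $\mathrm{Cov}(Y_\eta(t),Y_\eta(t'))\to0$ for $t\ne t'$. Also $\E Y_\eta(t)\to\int e^{i\omega(s-s')}m_0(d\omega)$.

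Consider next $Y'_\eta(t)=q_\eta(t+\eta s)q_\eta(t+\eta s')$. By \eqref{p2} and \eqref{fin},
$$
\big|\E\big(Y'_\eta(t)\overline{Y'_\eta(t')}\big)\big|\le C\exp\Big(-\frac\lambda4\int_\eta^1\big\|w^2(\cdot+(t-t')/y)-w^2\big\|_2^2\,\frac{dy}y\Big).
$$
If $w$ is not real, then $w^2-1$ is a non-zero element of $L^2$, and this bound tends to $0$ for $t\ne t'$.

Now let $r\in L^1\cap L^2$. Expanding the squares and using dominated convergence, we get in $L^1$
\begin{equation}\label{L1case}
I_\eta^r\to\|\varphi\|_2^2\int|\widehat r(-\omega)|^2m_0(d\omega),\qquad\text{and}\quad J_\eta^r\to0\ \text{ if $w$ is not real.}
\end{equation}
To pass to $v$, take $r(t)=v(t)(1-|t|/R)^+$ and $d=v-r$. Then $\|\widehat d\|_\infty\le2\|\widehat v\|_\infty$, and $\|d\|_2\to0$ as $R\to\infty$. Plancherel's theorem gives
$$
\E I_\eta^d\le\|\varphi\|_2^2\,\sup_x\int|\widehat d(x-\omega)|^2m_\eta(d\omega).
$$
For $0\le\eta<1/L$, the law $m_\eta$ has the convolution factor $L^{-2a}\mu_{1,L}$. Since $\widehat v$ is bounded, this factor is $L^{-2a}\delta_0$ plus a measure with bounded density. So the supremum is at most $4L^{-2a}\|\widehat v\|_\infty^2+C_L\|d\|_2^2$. Choosing $L$ and then $R$ large makes it as small as we wish. The lemma follows from \eqref{det}, \eqref{L1case} and the Cauchy--Schwarz inequality.
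\end{proof}

\noindent{\it Proof of Theorem~\ref{th4}.}
As $\eps$ decreases, $W_{\eps,1}(t)$ is the stochastic exponential of $\int_{\eps<\eta\le1}(w_\zeta(t)-1)\widetilde Z(d\zeta)$. By the stochastic Fubini theorem,
$$
M_\eps:=\int\varphi\,(W_{\eps,1}-1)=\int_{\eps<\eta\le1}h(\zeta)\,\widetilde Z(d\zeta),\qquad h(\zeta)=\eta^{1-a}T_\eta^v(\xi).
$$
The predictable brackets of this martingale are
$$
\langle M,\overline M\rangle_\eps=\lambda\int_\eps^1\eta^{-2a}I_\eta^v\,d\eta,\qquad\langle M,M\rangle_\eps=\lambda\int_\eps^1\eta^{-2a}J_\eta^v\,d\eta .
$$
Let $\sigma_\eps^2=\lambda c_0\int_\eps^1\eta^{-2a}d\eta$, which tends to infinity because $a\ge1/2$. By Lemma~\ref{lln}, $\langle M,\overline M\rangle_\eps/\sigma_\eps^2\to\|\varphi\|_2^2$ in $L^1$. In particular $\|B_n(1)\|_2\sim\sigma_{2^{-n}}$. If $w$ is not real, then also $\langle M,M\rangle_\eps/\sigma_\eps^2\to0$.

The jumps obey two deterministic bounds:
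$$
|h(\zeta)|\le\eta^{1/2-a}\|\varphi\|_2\|v\|_2,\qquad|h(\zeta)|\le\eta^{1-a}\|\varphi\|_\infty\sup_x\int_x^{x+1/\eta}|v|.
$$
Since $v\in L^2$, the second is $o(\eta^{1/2-a})$ as $\eta\to0$. Moreover $\eps^{1/2-a}\le C\sigma_\eps$ for $\eps\le1/2$. So the jumps of $M/\sigma_\eps$ down to scale $\eps$ are bounded by constants tending to $0$.

We now apply the martingale central limit theorem \cite[Ch.~VIII]{JS}: if the jumps are bounded by constants tending to $0$ and the terminal brackets converge in probability to a constant, the terminal values are asymptotically centered normal with that variance. If $w$ is not real, $\Re M_\eps/\sigma_\eps$ has limiting variance $\|\varphi\|_2^2/2$ for every complex $\varphi$. If $w$ is real, $M_\eps/\sigma_\eps$ has limiting variance $\|\varphi\|_2^2$ for every real $\varphi$. This identifies the finite dimensional limits.

For tightness, the Burkholder--Rosenthal inequality, \eqref{det} and the first bound on the jumps give
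$$
\E|M_\eps|^4\le C\,\E\Big(\langle M,\overline M\rangle_\eps^2+\int_{\eps<\eta\le1}|h|^4d\Lambda\Big)\le C\sigma_\eps^4\|\varphi\|_2^4,
$$
with $C$ independent of $\varphi$. For $\varphi=\mathbf 1_{[s,t]}$ this is Kolmogorov's tightness criterion. Finally, $B_n(1)/\sigma_{2^{-n}}\to0$ on the event where $(B_n(1))$ is bounded. The limit law has no atom, so this event is negligible. \qed

\section{Proof of Theorem~\ref{th5}}\label{s6}

\begin{lemma}\label{factor}
Let $f$ be $H$-invariant, with $0<H<1$ and $\E\big|\log|f(i)|\big|<\infty$. Let $Z$ be its zeros and $F$ the process of Lemma~\ref{prim}. Then properties {\rm(1)} and {\rm(3)} of Theorem~\ref{th5} hold. Moreover, for each $t$,
$$
A_\eps\,\eps^{-a}\int_0^t\Theta_\eps(s)\,ds\longrightarrow F(t)\quad\text{in probability},
$$
where the law of $|A_\eps|$ is independent of $\eps$. If $f$ is ergodic under real translations, then $A_\eps=\exp(a+\E\log|f(i)|)\,f(i)/|f(i)|$.
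\end{lemma}

\begin{proof}
The function $u=\log(y^a|f|)$ has an affine invariant law, so its expectation is constant. In the sense of distributions,
\begin{equation}\label{lap}
\Delta u=2\pi Z-ay^{-2}.
\end{equation}
Taking expectations gives (1). By \eqref{mean}, the products $\Theta_\eps$ converge. Put
$$
u_\eps(z)=\log|\Theta_\eps(z)|+a\log(y/\eps),\qquad h_\eps=u-u_\eps=\log\frac{|f|}{\eps^{-a}|\Theta_\eps|}.
$$
Almost surely no zero has height exactly $\eps$, so $h_\eps$ is harmonic near the closed half-plane $\{y\ge\eps\}$. On this half-plane, \eqref{mean} gives $\E|h_\eps(z)|\le C+2a\log(y/\eps)$. By Lemma~\ref{harm},
\begin{equation}\label{pois}
h_\eps(x+iy)=\int P_{y-\eps}(x-s)\,h_\eps(s+i\eps)\,ds\qquad(y>\eps).
\end{equation}
The process $s\mapsto h_\eps(s+i\eps)$ is stationary and integrable, with mean $a+\E u(i)$. The law of $h_\eps(\eps\,\cdot)$ does not depend on $\eps$. So \eqref{pois} writes $h_\eps(i)$ as an average of variables which all have one fixed integrable law. Hence the variables $u_\eps(i)=u(i)-h_\eps(i)$ are uniformly integrable, which is (3).

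Let $c_\eps=\lim_{R\to\infty}\frac1{2R}\int_{-R}^Rh_\eps(s+i\eps)\,ds$. In the ergodic case $c_\eps=a+\E u(i)$. The Poisson kernel is a mixture of uniform densities on centered intervals. So by \eqref{pois} and the ergodic theorem, $h_1(iy)\to c_1$ as $y\to\infty$, almost surely and in $L^1$. By invariance this has two consequences.
\begin{itemize}
\item[(a)] $\E|h_\eps(z)-c_\eps|\to0$ as $\eps\to0$, uniformly on compact subsets of $\HH$.
\item[(b)] $N_\eps(t)=\sup_{y\ge2\eps}|h_\eps(t+iy)-c_\eps|$ is almost surely finite, and its law depends neither on $\eps$ nor on $t$.
\end{itemize}

Set $A_\eps=e^{c_\eps}f(i)/|f(i)|$ and $f_\eps=A_\eps\eps^{-a}\Theta_\eps$, for $\eps<1$. On $\{y>\eps\}$ the quotient $f/f_\eps$ has a holomorphic logarithm. Its real part is $h_\eps-c_\eps$, and its imaginary part can be taken to vanish at $i$. By (a) and interior estimates for harmonic functions, $f_\eps\to f$ locally uniformly in probability.

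It remains to control the ends of the path of Lemma~\ref{prim}. We use $|\Theta_\eps|\le1$ below height $2\eps$, and (b) above it. For $0<y_0\le1$, this gives
$$
\int_0^{y_0}|f_\eps(t+iy)|\,dy\le2|A_\eps|\eps^H+e^{N_\eps(t)}\int_0^{y_0}|f(t+iy)|\,dy .
$$
The first term tends to $0$ in probability with $\eps$. The second tends to $0$ in probability with $y_0$, uniformly in $\eps$. So the integral of $f_\eps$ along the path converges in probability to $F(t)$. By Cauchy's theorem this integral equals $\int_0^tf_\eps(s)\,ds$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th5}: the direct part.}
Since $\int(t-z)^{-2}dt=0$, the function $f_X$ depends only on the increments of $X$. A change of variables in \eqref{fX} shows that it is $H$-invariant. It is ergodic under translations if the increments of $X$ are. Also $\E|f_X(i)|<\infty$, so Lemma~\ref{factor} applies.

The function $P_y*X(x)$ is the real part of a primitive of $f_X$, and
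$$
\E|P_y*X(t)-X(t)|\le\E|X(1)|\int|s|^HP_y(s)\,ds=Cy^H .
$$
Since $X(0)=0$, it follows that $\Re F(t)=X(t)$ almost surely. This gives \eqref{rep}. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{th5}: the converse.}
We work on the space $\Omega$ of configurations, equipped with the law of $Z$, and define $u_\eps$ as above. For $y\ge\eps$, $u_\eps(z)$ has the law of $u_{\eps/y}(i)$. By (3) and the criterion of de la Vall\'ee Poussin, there are a convex increasing superlinear function $\Psi$ and a constant $C_0$ such that $\E\Psi(|u_\eps(z)|)\le C_0$ whenever $y\ge\eps$. Moreover $u_\eps$ satisfies \eqref{lap} on $\{y>\eps\}$.

Let $\mathcal K$ be the set of $u\in L^1_{\rm loc}(\HH;L^1(\Omega))$ which satisfy \eqref{lap} almost surely, and $\E\Psi(|u(z)|)\le C_0$ for almost every $z$. This set is closed and convex, and it is weakly compact by the Dunford--Pettis theorem. It is not empty: the same theorem provides a weak cluster point of $(u_\eps)$ as $\eps\to0$, and this point belongs to $\mathcal K$.

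The affine maps $\sigma$ act on $\mathcal K$, linearly and continuously, by $u(Z,z)\mapsto u(\sigma Z,\sigma z)$. By the Markov--Kakutani theorem, the translations have a non-empty compact convex set of common fixed points. The dilations preserve this set, so a second application gives an element $u$ fixed by all affine maps.

By \eqref{lap}, $u-a\log y$ agrees almost everywhere with $\log|f|$, where $f$ is holomorphic with zeros $Z$. The law of $y^a|f|$ is affine invariant, and in particular $\E\big|\log|f(i)|\big|<\infty$. Take the phase of $f(i)$ uniform and independent of $Z$. Then $f$ is $H$-invariant. Lemmas~\ref{prim} and~\ref{factor} show that the limit \eqref{rep} exists and equals the $H$-sssi process $\Re F$.

If this process were zero, $F$ would be zero too, since its law is rotation invariant. A primitive of $f$ would then have non-tangential limit $0$ almost everywhere. By Privalov's uniqueness theorem, $f$ would vanish identically, which is not the case. \qed

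\end{document}
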